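\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\title{Coloring Graphs With No Totally Odd Strong Clique Immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a graph with no totally odd strong immersion of $K_t$ has chromatic number less than $6t$. This confirms a conjecture of Echeverr\'{i}a, Jim\'{e}nez, Mishra, Pastine, Quiroz, and Y\'{e}pez. If totally odd weak immersions of $K_t$ are also forbidden, then $5t$ colors suffice, and deleting a maximum cut leaves a graph with no $K_{8t}$-immersion. In the last two statements the previous coefficients of $t$, due to McFarland, were $700{,}000$ and $98{,}000$.
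\end{abstract}

\section{Introduction}

Hadwiger's Conjecture and its relatives ask how large a clique a graph of given chromatic number must contain, for various meanings of ``contain''. For minors the order of magnitude is now known. Norin and Steiner~\cite{NS} proved that excluding a $K_t$-minor bounds the chromatic number by $\mathcal{O}(t)$, and a theorem of Steiner~\cite{Steiner} carries this over to odd minors. For subdivisions there is no linear bound~\cite{EF}. Here we prove a linear bound for the most restrictive of the standard kinds of immersion.

A \emph{(weak) immersion} of $K_t$ consists of $t$ \emph{branch vertices} and edge-disjoint trails joining each pair of them. It is \emph{totally odd} if all the trails have odd length. It is \emph{strong} if the trails are paths and none of them has a branch vertex in its interior. Churchley~\cite{Churchley} conjectured that $t-1$ colors suffice for graphs with no totally odd $K_t$-immersion. Jim\'{e}nez, Quiroz, and Thraves Caro~\cite{JQT} conjectured the same for the larger class of graphs with no totally odd strong $K_t$-immersion.

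McFarland~\cite{McFarland} proved Churchley's conjecture up to a constant factor, using $700{,}000t+32{,}000{,}000$ colors. His argument does not produce strong immersions. It leaves open the conjecture of Echeverr\'{i}a, Jim\'{e}nez, Mishra, Pastine, Quiroz, and Y\'{e}pez~\cite{EJMPQY} that $\mathcal{O}(t)$ colors suffice in the strong case. Our main result proves this conjecture with a small constant.

\begin{theorem}\label{thm:strong}
Let $t$ be a positive integer. If $G$ has no totally odd strong $K_t$-immersion, then $\chi(G)<35t/6$.
\end{theorem}

In the setting of Churchley's conjecture we can lower the constant further.

\begin{theorem}\label{thm:weak}
Let $t$ be a positive integer. If $G$ has no totally odd $K_t$-immersion, then $\chi(G)\le 5t$.
\end{theorem}

McFarland derived his coloring bound from a decomposition theorem, which splits a graph with no totally odd $K_t$-immersion into a bipartite graph and a graph with no $K_{98{,}000t+4{,}410{,}071}$-immersion. Our coloring bounds do not use such a decomposition, but we sharpen it as well.

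\begin{theorem}\label{thm:decomposition}
Let $t$ be a positive integer, and let $G$ be a multigraph with no totally odd $K_t$-immersion. If $F$ is the edge set of a maximum cut of $G$, then $G\setminus F$ has no $K_{8t}$-immersion. In particular, $G$ is the union of a bipartite graph and a graph with no $K_{8t}$-immersion.
\end{theorem}

The graph $K_{t-1}$ shows that $8t$ cannot be replaced by $\lfloor t/2\rfloor$, and that the coloring bounds cannot go below $t-1$. We do not reach $t-1$, so the exact conjectures of \cite{Churchley} and \cite{JQT} remain open. Figure~\ref{fig:summary} compares our coloring bounds with earlier ones.

\begin{figure}[ht]
\centering
\begin{tabular}{l|c|c}
forbidden immersion of $K_t$ & earlier bound & this paper\\
\hline
totally odd strong & $\mathcal{O}(t^2)$ \cite{Kawarabayashi} & $35t/6$\\
totally odd weak & $700{,}000t+32{,}000{,}000$ \cite{McFarland} & $5t$\\
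weak & $\lceil 3.54t+3\rceil$ \cite{GLW} & $3.5t+2$
\end{tabular}
\caption{Upper bounds on the chromatic number. The conjectured value in each row is $t-1$.}
\label{fig:summary}
\end{figure}

\subsection{Related work}

Without the parity condition, the bound $t-1$ was conjectured by Lescure and Meyniel~\cite{LM} for strong immersions and by Abu-Khzam and Langston~\cite{AL} for weak ones. In that setting a linear minimum degree already forces the immersion. This was proved by DeVos, Dvo\v{r}\'{a}k, Fox, McDonald, Mohar, and Scheide~\cite{DDFMMS}. Their bound of $200t$ was lowered to $11t+7$ by Dvo\v{r}\'{a}k and Yepremyan~\cite{DY}, and then by Gauthier, Le, and Wollan as follows.

\begin{theorem}[\cite{GLW}]\label{thm:GLW}
Every simple graph of minimum degree at least $7t+7$ contains a $K_t$-immersion.
\end{theorem}

Gauthier, Le, and Wollan combined Theorem~\ref{thm:GLW} with Kempe chains to color graphs with no $K_t$-immersion using $\lceil 3.54t+3\rceil$ colors. To our knowledge this has not been improved since. One of our tools gives a slight improvement, and this is the only place where we use Theorem~\ref{thm:GLW}.

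\begin{corollary}\label{cor:plain}
Let $t$ be a positive integer. If $G$ has no $K_t$-immersion, then $\chi(G)<3.5t+2$.
\end{corollary}

For totally odd strong immersions, general bounds have come from totally odd subdivisions, as in Kawarabayashi's quadratic bound~\cite{Kawarabayashi}. That route cannot give less than order $t^2/\log t$~\cite{EF}. More is known when the independence number $\alpha(G)$ is small. For $\alpha(G)=2$, the two conjectures without parity were proved by Dahlke~\cite{Dahlke} and by Deng and Wu~\cite{DW}, and Echeverr\'{i}a and McDonald~\cite{EM} obtained $\lceil 3(t-1)/2\rceil$ colors in the totally odd strong case. Bustamante~\cite{Bustamante} lowered the coefficient $3/2$ to $5/4$, and proved the bound $3(t-1)\ln a$ whenever $\alpha(G)\le a$ and $a\ge2$. He asked whether the factor $\ln a$ can be replaced by $o(\ln a)$. Theorem~\ref{thm:strong} replaces it by a constant.

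\subsection{Comparison to previous approaches}

The proof in \cite{McFarland} starts from a large clique immersion and corrects parities by attaching odd circuits, which is why it produces trails. We instead take our paths from the bipartite graph of edges meeting an independent set, where the parity of a path is determined by its ends. Bustamante~\cite{Bustamante} does this with a maximum independent set. That controls the ratio $|V(G)|/\alpha(G)$, and passing from this ratio to $\chi(G)$ costs him a logarithmic factor.

Our main new step is to choose the independent set by a maximum adjacency rule, of the kind used in minimum cut algorithms~\cite{KW,NI,SW}. This divides the other vertices into levels. Vertices on one level can be linked through the independent set, and the edges between different levels form a sparse graph. After removing $\mathcal{O}(t)$ such sets, an averaging argument turns any remaining subgraph of large minimum degree into a totally odd strong clique immersion (Section~\ref{sec:layers}). So the remaining graph is $\mathcal{O}(t)$-degenerate, which already gives a linear bound. Section~\ref{sec:coloring} reduces the constant with Kempe chains.

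Section~\ref{sec:cut} proves Theorem~\ref{thm:decomposition} and is independent of the rest. The idea of deleting a maximum cut is McFarland's. We replace his use of an Erd\H{o}s--P\'{o}sa theorem by a single flow in the edges of the cut.

\section{Preliminaries}

Graphs are finite, and they are simple except in Section~\ref{sec:cut}. We write $G\setminus X$ for the result of deleting a set $X$ of vertices or edges, and $[m]$ for $\{1,\dots,m\}$. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. An \emph{$h$-coloring} is a partition of the vertex set into $h$ possibly empty independent sets, called its \emph{classes}.

Let $I$ be an independent set of $G$, and let $B_I$ be the spanning subgraph of $G$ formed by the edges with an end in $I$. For $u\in I$ and $T\subseteq V(G)\setminus I$, a \emph{$(u,T)$-fan} is a family $(P_y)_{y\in T}$ of paths in $B_I$ such that $P_y$ joins $u$ to $y$, and no two of the paths share a vertex outside $I$. The paths of a fan are edge-disjoint and have odd length, and $y$ is the only vertex of $T$ on $P_y$.

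The next lemma is Menger's theorem, with capacity one on the vertices outside $I$ and unbounded capacity on $I$. Fans are used in the same way in \cite[Section~2]{Bustamante}.

\begin{lemma}\label{lem:menger}
Let $B$ be a subgraph of $B_I$ containing $T\cup\{u\}$. Suppose that for every $Z\subseteq V(B)\setminus I$ with $|Z|<|T|$, there is a path in $B\setminus Z$ from $u$ to $T\setminus Z$. Then $B$ contains a $(u,T)$-fan.
\end{lemma}

We also need the basic property of maximum adjacency orderings. It is due to Nagamochi and Ibaraki~\cite{NI} for graphs and to Klimmek and Wagner~\cite{KW} for hypergraphs. We include a proof in the style of Stoer and Wagner~\cite{SW}.

\begin{lemma}\label{lem:ordering}
Let $A_1,\dots,A_q$ be finite sets. Put $D_0=\varnothing$, $D_j=A_1\cup\dots\cup A_j$, and $b_j=|A_j\cap D_{j-1}|$. Suppose that $|A_k\cap D_{j-1}|\le b_j$ whenever $j<k$. Color each term of the sequence red or blue. If $A_{j-1}$ and $A_j$ have different colors, then at least $b_j$ elements belong to both a red set and a blue set.
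\end{lemma}
\begin{proof}
Let $C_j$ be the set of elements that belong to both a red set and a blue set among $A_1,\dots,A_j$. Then $C_j\subseteq D_{j-1}$. Call $j$ a \emph{switch} if $j=1$ or if $A_{j-1}$ and $A_j$ have different colors. We show by induction that $|C_j|\ge b_j$ for every switch $j$. This holds for $j=1$ because $b_1=0$.

Let $j>1$ be a switch and let $i$ be the previous switch. The sets $A_i,\dots,A_{j-1}$ all have the color opposite to that of $A_j$. Hence $X=(A_j\cap D_{j-1})\setminus D_{i-1}$ is contained in $C_j$, and it is disjoint from $C_i$. Therefore
\[
|C_j|\ge |C_i|+|X|\ge b_i+|X|\ge |A_j\cap D_{i-1}|+|X|=b_j.\qedhere
\]
\end{proof}

\section{From independent sets to odd immersions}\label{sec:layers}

In this section we show that a graph with no totally odd strong $K_t$-immersion becomes $\mathcal{O}(t)$-degenerate after $\mathcal{O}(t)$ independent sets are deleted. The sets come from the following lemma.

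\begin{lemma}\label{lem:levels}
Let $G$ be a graph and $\lambda$ a positive integer. There are an independent set $I$ and a function $\ell\colon V(G)\setminus I\to\mathbb{N}$, whose values we call \emph{levels}, such that the following hold for every $v\in V(G)\setminus I$.
\begin{enumerate}
\item[(a)] Fewer than $\lambda$ vertices of $N(v)\setminus I$ have level less than $\ell(v)$.
\item[(b)] Let $T\subseteq V(G)\setminus I$ consist of at most $\lambda$ vertices, each of level at most $\ell(v)$. Suppose that the vertices of $T$ of level less than $\ell(v)$ can be mapped injectively into $N(v)\setminus I$ so that no vertex is mapped to one of higher level. Then, for some $u\in I$, there is a $(u,T)$-fan containing no vertex of level greater than $\ell(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose vertices $x_1,x_2,\dots$ one at a time, writing $A_j=N(x_j)$, $D_0=\varnothing$, and $D_j=A_1\cup\dots\cup A_j$. A vertex is \emph{eligible at step $j$} if it is not in $\{x_1,\dots,x_{j-1}\}\cup D_{j-1}$. Let $x_j$ be an eligible vertex with the most neighbors in $D_{j-1}$, and put $b_j=|A_j\cap D_{j-1}|$. We stop when no vertex is eligible. The result is an independent set $I=\{x_1,\dots,x_p\}$ with $D_p=V(G)\setminus I$.

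Call $j\in[p]$ a \emph{break} if $b_j<\lambda$; in particular the first index is a break. For $y\notin I$, let $\ell(y)$ be the largest break $j$ with $y\notin D_{j-1}$. Thus for every break $j$, the set $D_{j-1}$ consists of exactly the vertices of level less than $j$.

Fix $v\notin I$. If $j\le\ell(v)$ is a break, then $v$ is eligible at step $j$, so
\begin{equation}\label{eq:eligible}
|N(v)\cap D_{j-1}|\le b_j<\lambda.
\end{equation}
Taking $j=\ell(v)$ proves (a).

For (b), let $q+1$ be the first break after $\ell(v)$, or let $q=p$ if there is none. Then $D_q$ is the set of vertices of level at most $\ell(v)$, so $T\subseteq D_q$. We check that the sequence $A_1,\dots,A_q,T$ satisfies the hypothesis of Lemma~\ref{lem:ordering}. If $j<k\le q$, then $x_k$ is eligible at step $j$, and hence $|A_k\cap D_{j-1}|\le b_j$. If $j\le q$ is not a break, then $|T\cap D_{j-1}|\le\lambda\le b_j$. If $j\le q$ is a break, then $j\le\ell(v)$, and the given injection maps $T\cap D_{j-1}$ into $N(v)\cap D_{j-1}$. So $|T\cap D_{j-1}|\le b_j$ by \eqref{eq:eligible}.

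Let $u=x_q$, and let $B$ be the subgraph of $B_I$ induced by $\{x_1,\dots,x_q\}\cup D_q$. Suppose that $Z\subseteq D_q$ and that $B\setminus Z$ has no path from $u$ to $T\setminus Z$. Color $A_j$ red if $x_j$ lies in the component of $B\setminus Z$ containing $u$, and blue otherwise. Color $T$ blue. Every element of both a red set and a blue set belongs to $Z$. Since $A_q$ is red and $T$ is blue, Lemma~\ref{lem:ordering} gives $|Z|\ge|T\cap D_q|=|T|$. By Lemma~\ref{lem:menger}, $B$ contains a $(u,T)$-fan.
\end{proof}

The next two proofs share the following setup. Given $G$, $\lambda$, and $m$, put $G_0=G$. For $i\in[m]$, apply Lemma~\ref{lem:levels} to $G_{i-1}$ to obtain $I_i$ and $\ell_i$, and put $G_i=G_{i-1}\setminus I_i$. Let $B_i$ be the graph $B_{I_i}$ formed in $G_{i-1}$. The graphs $B_1,\dots,B_m,G_m$ are pairwise edge-disjoint, and every $\ell_i$ is defined on $V(G_m)$.

Suppose that $G_m$ has a subgraph $H$ with $n\ge1$ vertices and minimum degree at least $4\lambda+2t$. An edge of $H$ is \emph{$i$-crossing} if $\ell_i$ differs at its ends. A vertex of $H$ is \emph{$i$-poor} if fewer than $2t$ of its neighbors in $H$ have the same value of $\ell_i$ as it does. By Lemma~\ref{lem:levels}(a), each vertex is the higher end of fewer than $\lambda$ $i$-crossing edges. So each $i$-poor vertex is the lower end of more than $3\lambda$ of them. It follows that for every $i\in[m]$,
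\begin{equation}\label{eq:counts}
H\text{ has at most $\lambda n$ $i$-crossing edges and at most $n/3$ $i$-poor vertices.}
\end{equation}
Finally, for an edge $vw$ of $H$, we call $w$ an \emph{$i$-target} for $v$ if $\ell_i(w)\le\ell_i(v)$.

\medskip
We first construct a strong immersion. Its branch vertices will be neighbors of one vertex of $H$. Each branch path will be an edge of $H$, possibly followed by an even path in one of the graphs $B_i$.

\begin{theorem}\label{thm:strongstructure}
If $G$ has no totally odd strong $K_t$-immersion, then $G$ has $\lceil 3t/2\rceil$ independent sets whose deletion leaves a $(10t-1)$-degenerate graph.
\end{theorem}
\begin{proof}
Use the setup above with $\lambda=2t$ and $m=\lceil 3t/2\rceil$. Suppose for a contradiction that $G_m$ has a subgraph $H$ of minimum degree at least $10t$. For an edge $vw$ of $H$, call $w$ an \emph{$i$-source} for $v$ if $\ell_i(w)=\ell_i(v)$ and $w$ is not $i$-poor.

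Fix $i$, and consider the ordered pairs $(v,w)$ with $vw\in E(H)$. By \eqref{eq:counts}, $w$ fails to be an $i$-target for $v$ in at most $2tn$ of them. It fails to be an $i$-source in at most $4tn+2t\cdot n/3$ of them. These bounds add up to $20tn/3$. Summing over $i$ and averaging over $v$, we find a vertex $v$ with $\sum_{w\in N_H(v)}\sigma(w)\le 20t/3$, where
\[
\sigma(w)=\frac{|\{i: w\text{ is not an $i$-target for }v\}|+|\{i: w\text{ is not an $i$-source for }v\}|}{m}.
\]
From now on, sources and targets are for this $v$. Let $S$ consist of $t$ vertices of $N_H(v)$ with the smallest values of $\sigma$, and put $\mu=\max_{w\in S}\sigma(w)$. As $v$ has at least $9t$ other neighbors in $H$,
\begin{equation}\label{eq:mu}
\frac1t\sum_{w\in S}\sigma(w)\le\frac{20}{3}-9\mu.
\end{equation}
In particular $\mu<1$.

Call the elements of $[m]\times S$ \emph{slots}. For distinct $w,w'\in S$, the slot $(i,w')$ is \emph{available} to the pair $\{w,w'\}$ if $w$ is an $i$-source and $w'$ is an $i$-target. Symmetrically, $(i,w)$ is available to this pair if $w'$ is an $i$-source and $w$ is an $i$-target.

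\begin{claim}\label{claim:slots}
The pairs of vertices of $S$ can be assigned distinct available slots.
\end{claim}
\begin{proof}
At least $m(2-\sigma(w)-\sigma(w'))>0$ slots are available to $\{w,w'\}$. Let each pair divide one unit of weight equally among its available slots. By Hall's theorem, it is enough to show that no slot receives more than one unit. A slot $(i,w')$ receives weight only from pairs containing $w'$, so it receives at most $\theta t/m$, where
\[
\theta=\frac1t\sum_{w\in S}\frac{1}{2-\mu-\sigma(w)}.
\]
Thus it suffices to prove $\theta\le3/2$. If $\mu\le2/3$, then each term of the sum is at most $3/2$. Suppose that $\mu>2/3$. For $0\le x\le\mu$ we have
\[
\frac1{2-\mu-x}=\frac1{2-\mu}\Bigl(1+\frac{x}{2-\mu-x}\Bigr)\le\frac1{2-\mu}\Bigl(1+\frac{x}{2-2\mu}\Bigr).
\]
Together with \eqref{eq:mu}, this gives
\[
\theta\le\frac{26/3-11\mu}{2(2-\mu)(1-\mu)}.
\]
The right side is at most $3/2$ exactly when $3\mu^2+2\mu\ge8/3$, which holds because $\mu>2/3$.
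\end{proof}

We take $S$ as the set of branch vertices. If two of them are adjacent in $H$, their branch path is the edge between them. Consider the other pairs one at a time. If Claim~\ref{claim:slots} assigns the slot $(i,w')$ to $\{w,w'\}$, choose a vertex $z\in N_H(w)$ with $\ell_i(z)=\ell_i(v)$ such that
\begin{itemize}
\item $z\notin S$, and the edge $wz$ has not been chosen for an earlier pair, and
\item $z$ has not been chosen for an earlier pair whose slot has first coordinate $i$.
\end{itemize}
Each vertex excluded by the first condition corresponds to a different pair containing $w$, so there are at most $t-2$ of them. The second condition excludes at most $t-1$ vertices. Since $w$ is an $i$-source there are at least $2t$ candidates, so $z$ exists.

For $i\in[m]$, let $T_i$ consist of all the $i$-targets in $S$ and all the vertices $z$ chosen for slots with first coordinate $i$. Then $|T_i|\le2t$. With respect to $\ell_i$, no vertex of $T_i$ is higher than $v$, and those lower than $v$ are neighbors of $v$. Lemma~\ref{lem:levels}(b), applied with the identity map, gives a fan $(P_y)_{y\in T_i}$ in $B_i$ with no vertex higher than $v$. Every vertex of $S\setminus T_i$ is higher than $v$, so $P_y$ meets $S$ in at most the vertex $y$.

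Let $\{w,w'\}$ be a pair with slot $(i,w')$ and chosen vertex $z$. The graph $P_z\cup P_{w'}$ is connected and bipartite, with $z$ and $w'$ on the same side. It therefore contains an even path from $z$ to $w'$, and this path meets $S$ only in $w'$. Adding the edge $wz$ gives an odd path from $w$ to $w'$ with no internal vertex in $S$.

Different pairs use different edges of $H$, and different pairs with the same $i$ use different paths of the fan. So we have a totally odd strong $K_t$-immersion, a contradiction.
\end{proof}

When trails are allowed, we may join paths from two different graphs $B_i$ even if they share vertices. The roots of the fans can then serve as branch vertices, and $\lambda$ can be halved.

\begin{theorem}\label{thm:weakstructure}
If $G$ has no totally odd $K_t$-immersion, then $G$ has $\lceil 9t/5\rceil$ independent sets whose deletion leaves a $(6t-1)$-degenerate graph.
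\end{theorem}
\begin{proof}
Use the setup with $\lambda=t$ and $m=\lceil 9t/5\rceil$, and suppose that $G_m$ has a subgraph $H$ of minimum degree at least $6t$. For an edge $vy$ of $H$, call $y$ an \emph{$i$-anchor} for $v$ if at least $2t$ vertices $z\in N_H(y)$ satisfy $\ell_i(y)\le\ell_i(z)\le\ell_i(v)$.

Fix $i$ and $y$, and consider the neighbors $v$ for which $y$ is an $i$-target but not an $i$-anchor. There are none unless $y$ is $i$-poor. In any case there are fewer than $2t$, as otherwise $y$ would be an $i$-anchor for the highest of them. So by \eqref{eq:counts}, among the ordered pairs $(v,y)$ with $vy\in E(H)$, the vertex $y$ fails to be an $i$-target in at most $tn$ and fails to be an $i$-anchor in at most $tn+2tn/3$. By averaging, there is a vertex $v$ with $\sum_{i\in[m]}\sigma_i\le 8tm/3$, where
\[
\sigma_i=|\{y\in N_H(v): y\text{ is not an $i$-target for }v\}|+|\{y\in N_H(v): y\text{ is not an $i$-anchor for }v\}|.
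\]

Renumber the indices so that $\sigma_1\ge\dots\ge\sigma_t$ are the $t$ smallest values. Then $(m-t+a)\sigma_a\le8tm/3$ for $a\in[t]$. The function $a\mapsto(m-t+a)(6t-2a)$ is concave. It is at least $8tm/3$ at $a=t$, and also at $a=0$ because $m\ge9t/5$. Hence $\sigma_a\le6t-2a$ for all $a\in[t]$.

Let $1\le a<b\le t$. For one of the two orderings $(i,j)$ of $\{a,b\}$, the number of vertices of $N_H(v)$ that are both $i$-targets and $j$-anchors is at least
\[
6t-(\sigma_a+\sigma_b)/2\ge a+b.
\]
Fix such an ordering for each pair. Process the pairs by increasing $b$, and choose such a vertex $y_{ij}$ so that pairs sharing an index receive different vertices. This is possible since at most $a+b-3$ earlier pairs meet $\{a,b\}$, if pairs with the same $b$ are taken by increasing $a$. Starting from empty sets $T_1,\dots,T_t$, put each $y_{ij}$ into $T_i$.

Now go through the ordered pairs $(i,j)$ again. Choose $z_{ij}\in N_H(y_{ij})\setminus T_j$ such that $\ell_j(y_{ij})\le\ell_j(z_{ij})\le\ell_j(v)$ and the edge $y_{ij}z_{ij}$ has not been chosen before, and put $z_{ij}$ into $T_j$. To see that this is possible, note that $|T_j|\le t-2$ at the time of the choice. Also, each chosen edge at $y_{ij}$ accounts for $y_{ij}$ being put into a different one of the sets $T_1,\dots,T_t$, so there are at most $t$ such edges. Thus fewer than $2t$ candidates are excluded.

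In the end each $T_i$ has $t-1$ vertices, one for each pair containing $i$. Mapping each of them to the vertex $y$ chosen for its pair gives the injection required in Lemma~\ref{lem:levels}(b). So $B_i$ contains a $(u_i,T_i)$-fan for some $u_i\in I_i$. For each ordered pair $(i,j)$, follow the fan in $B_i$ from $u_i$ to $y_{ij}$, then the edge $y_{ij}z_{ij}$, and then the fan in $B_j$ from $z_{ij}$ to $u_j$. These trails are edge-disjoint, and each consists of three pieces of odd length. They form a totally odd $K_t$-immersion with branch vertices $u_1,\dots,u_t$, a contradiction.
\end{proof}

\section{Coloring the remaining graph}\label{sec:coloring}

Greedy coloring and Theorem~\ref{thm:strongstructure} already give $\lceil 23t/2\rceil$ colors. To do better, we study how the neighborhood of a vertex of small degree can be colored. The case $r=1$ of the next lemma is the usual Kempe chain argument; see \cite{AL,GLW}. The induction follows the pattern of Bustamante's recurrence \cite[Section~3]{Bustamante}, with Kempe changes taking the place of his bound on the independence number.

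\begin{lemma}\label{lem:kempe}
Put $c_1=1$, $c_2=4$, and $c_3=8$, and let $r\in[3]$ and $t\ge1$. Let $H$ be an $h$-colorable graph, and let $N\subseteq V(H)$ be such that every class of every $h$-coloring of $H$ contains at most $r$ vertices of $N$. If $|N|>c_r(t-1)$, then $H$ has a totally odd strong $K_t$-immersion whose branch vertices belong to $N$ and lie in distinct classes of some $h$-coloring of $H$.
\end{lemma}
\begin{proof}
We use induction on $r+t$. The case $t=1$ is trivial, so let $t\ge2$.

Suppose first that $r=1$, and fix an $h$-coloring. Any two vertices of $N$ lie in different classes. They are joined by a path within these two classes, since otherwise a Kempe change would put them in the same class. Such a path has odd length and no internal vertex in $N$. The paths for different pairs are edge-disjoint, so any $t$ vertices of $N$ give the required immersion.

Now let $r\ge2$. By induction we may assume that some $h$-coloring $\varphi$ has a class $I$ for which $X=I\cap N$ has size $r$. Suppose that $I$ and $J$ are distinct classes of any one $h$-coloring, and that $C$ is the vertex set of a union of components of $H[I\cup J]$. Then
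\begin{equation}\label{eq:kempe}
|C\cap J\cap N|\le|C\cap X|,
\end{equation}
since otherwise exchanging the two colors on $C$ creates a class with more than $r$ vertices of $N$.

\medskip\noindent
\emph{Case 1: for every $Z\subseteq V(H)\setminus I$ with $|Z|\le t-2$, the set $X$ lies in one component of $B_I\setminus Z$.}

Every $(h-1)$-coloring of $H\setminus I$ extends to an $h$-coloring of $H$ with $I$ as a class, and $|N\setminus X|>c_r(t-2)$. By induction, $H\setminus I$ has a totally odd strong $K_{t-1}$-immersion whose set $T\subseteq N$ of branch vertices meets $t-1$ classes of some $(h-1)$-coloring.

Let $u\in X$, and let $Z\subseteq V(H)\setminus I$ have size at most $t-2$. Some $y\in T$ lies in a class $J$ of this coloring that is disjoint from $Z$. By \eqref{eq:kempe}, the component of $H[I\cup J]$ containing $y$ meets $X$. So $B_I\setminus Z$ has a path from $u$ to $y$. By Lemma~\ref{lem:menger} there is a $(u,T)$-fan, and adding it to the immersion gives the required immersion of $K_t$.

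\medskip\noindent
\emph{Case 2: for some $Z\subseteq V(H)\setminus I$ with $|Z|\le t-2$, the set $X$ meets more than one component of $B_I\setminus Z$.}

Let $C$ be the vertex set of one of these components, and put $s=|C\cap X|$, so that $1\le s<r$. Obtain $H'$ from $H$ by deleting $I$ and every class of $\varphi$ that meets $Z$. Let $h'$ be the number of remaining classes, and put $N'=N\cap V(H')$. At most $t-1$ classes were deleted, so
\[
|N'|>(c_r-r)(t-1)=(c_s+c_{r-s})(t-1).
\]
Hence $|N'\cap C|>c_s(t-1)$ or $|N'\setminus C|>c_{r-s}(t-1)$.

Every $h'$-coloring of $H'$ extends to an $h$-coloring of $H$ by restoring the deleted classes. Each class $J$ of the $h'$-coloring avoids $Z$, so every component of $H[I\cup J]$ is contained in $C$ or disjoint from $C$. By \eqref{eq:kempe}, $J$ contains at most $s$ vertices of $N'\cap C$ and at most $r-s$ vertices of $N'\setminus C$. We finish by applying induction to $H'$ with $N'\cap C$ and $s$, or with $N'\setminus C$ and $r-s$.
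\end{proof}

\begin{proposition}\label{prop:degenerate}
If $G$ is $d$-degenerate and has no totally odd strong $K_t$-immersion, then
\[
\chi(G)\le1+\min\Bigl\{\frac{7(t-1)}{6}+\frac d3,\ \frac{11(t-1)}{6}+\frac d4\Bigr\}.
\]
\end{proposition}
\begin{proof}
We may assume that $G$ is non-empty and that deleting any vertex lowers its chromatic number. Let $v$ have degree at most $d$, and put $H=G\setminus\{v\}$, $N=N(v)$, and $h=\chi(G)-1$. Choose an $h$-coloring $J_1,\dots,J_h$ of $H$ for which the sequence of numbers $a_i=|J_i\cap N|$ is lexicographically largest. This sequence is non-increasing. Its terms are positive, since the coloring does not extend to $v$.

For $r\in[3]$, let $H_r$ be the subgraph induced by the classes with $a_i\le r$, let $h_r$ be the number of these classes, and put $n_r=|N\cap V(H_r)|$. By the choice of the coloring, no class of an $h_r$-coloring of $H_r$ contains more than $r$ vertices of $N$. So Lemma~\ref{lem:kempe} gives $n_r\le c_r(t-1)$. We also have
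\[
h\le\frac{n_1}{2}+\frac{n_2}{6}+\frac{|N|}{3}
\qquad\text{and}\qquad
h\le\frac{n_1}{2}+\frac{n_2}{6}+\frac{n_3}{12}+\frac{|N|}{4},
\]
because every class contributes at least $1$ to each right side. Substituting the bounds on $n_r$ and $|N|\le d$ completes the proof.
\end{proof}

Our three coloring results now follow.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Give each independent set from Theorem~\ref{thm:strongstructure} its own color, and apply Proposition~\ref{prop:degenerate} to the rest of the graph. This yields
\[
\chi(G)\le\frac{3t+1}{2}+1+\frac{11(t-1)}{6}+\frac{10t-1}{4}=\frac{35t}{6}-\frac7{12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
In the same way, Theorem~\ref{thm:weakstructure} and Proposition~\ref{prop:degenerate} yield
\[
\chi(G)\le\frac{9t+4}{5}+1+\frac{7(t-1)}{6}+\frac{6t-1}{3}=\frac{149t}{30}+\frac3{10}<5t+1.\qedhere
\]
\end{proof}

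\begin{proof}[Proof of Corollary~\ref{cor:plain}]
By Theorem~\ref{thm:GLW}, $G$ is $(7t+6)$-degenerate. The first bound of Proposition~\ref{prop:degenerate} then gives $\chi(G)\le7t/2+11/6$.
\end{proof}

\section{Deleting a maximum cut}\label{sec:cut}

In this section loops and parallel edges are allowed, and $\delta(X)$ denotes the set of edges with exactly one end in $X$. Given a large clique immersion that avoids a maximum cut, we first find $t$ branch vertices such that any two are joined by many even routes. We then use the edges of the cut to make these routes odd.

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
We may assume that $t\ge2$. Moving every vertex of a set $X$ to the opposite side does not enlarge the cut, so
\begin{equation}\label{eq:maxcut}
|\delta(X)\setminus F|\le|\delta(X)\cap F|\qquad\text{for all }X\subseteq V(G).
\end{equation}
Suppose that $G\setminus F$ has a $K_{8t}$-immersion with set of branch vertices $S$. By shortening its trails, we may assume that each pair $x,y\in S$ is joined by a path $P_{xy}$. The union of these paths is connected and avoids $F$, so it lies on one side of the cut. Let $K$ be the complete graph on $S$, and let $\pi(xy)\in\mathbb{Z}_2$ be the parity of the length of $P_{xy}$.

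\begin{claim}\label{claim:even}
There is a set $A\subseteq S$ of size $t$ such that, for all distinct $b,b'\in A$, at least $2t$ vertices $w\in S\setminus A$ satisfy $\pi(bw)=\pi(b'w)$.
\end{claim}
\begin{proof}
Fix $A_0\subseteq S$ of size $t$. Consider the paths of $K$ with two or three edges that have their ends in $A_0$, have no internal vertex in $A_0$, and have $\pi$-sum equal to $1$. Take a maximal edge-disjoint family of such paths with at most one path for each pair of ends, and call the edges of these paths \emph{used}. Some pair $a,a'\in A_0$ has no path in the family. Otherwise, replacing each used edge $xy$ by $P_{xy}$ would give a totally odd $K_t$-immersion.

Let $C$ be the set of $x\in S\setminus A_0$ for which both $ax$ and $a'x$ are unused. Then $|C|\ge7t-2(t-2)\ge5t$. By maximality, $\pi(ax)=\pi(a'x)$ for every $x\in C$; call this value $\rho(x)$. Again by maximality, $\pi(xy)=\rho(x)+\rho(y)$ for every unused edge $xy$ of $K[C]$.

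Each path of the family has at most one edge in $K[C]$, so $K[C]$ has fewer than $t^2/2$ used edges. Thus fewer than $3t/2$ vertices are incident with more than $2t/3$ of these edges. Since $\rho$ is constant on some set of at least $5t/2$ vertices, we can choose $t$ vertices of $C$ with the same value of $\rho$, each incident with at most $2t/3$ used edges of $K[C]$. Let $A$ be the set of these vertices. For distinct $b,b'\in A$, at least $4t-4t/3\ge2t$ vertices $w\in C\setminus A$ have both $bw$ and $b'w$ unused. Each of them satisfies $\pi(bw)=\pi(b'w)$.
\end{proof}

We construct a totally odd immersion with set of branch vertices $A$. For each pair $a,a'\in A$ with $\pi(aa')=1$ we keep the path $P_{aa'}$. Let $\mathcal{E}$ be the set of the other pairs in $A$. Write each $e\in\mathcal{E}$ as $\{a_e,a'_e\}$, and let $a_ex_e$ be the first edge of its path, starting from $a_e$.

To the graph $(V(G),F)$, add a source and a sink. For each $e\in\mathcal{E}$, add an edge from the source to $x_e$ and an edge from $a_e$ to the sink. For $X\subseteq V(G)$, the cut that separates $X$ and the source from the other vertices has size
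\[
|\{e: x_e\notin X\}|+|\{e: a_e\in X\}|+|\delta(X)\cap F|.
\]
Each $e$ not counted by the first two terms gives a different edge $a_ex_e$ of $\delta(X)\setminus F$. So by \eqref{eq:maxcut} the cut has size at least $|\mathcal{E}|$. By Menger's theorem there are edge-disjoint, possibly trivial, paths $(Q_e)_{e\in\mathcal{E}}$ in $(V(G),F)$ such that $Q_e$ runs from $x_e$ to a vertex $b_e$, where $(b_e)_{e\in\mathcal{E}}$ is a rearrangement of $(a_e)_{e\in\mathcal{E}}$. Each $Q_e$ has even length, since its ends lie on the same side of the maximum cut.

Every vertex of $A$ belongs to at most $t-1$ of the pairs $\{a_e,a'_e\}$, and hence to $\{b_e,a'_e\}$ for at most $t-1$ indices $e$. So each set $\{b_e,a'_e\}$ meets those of at most $2(t-2)$ other indices. By Claim~\ref{claim:even}, for each $e$ with $b_e\ne a'_e$ we can greedily choose $w_e\in S\setminus A$ with $\pi(b_ew_e)=\pi(a'_ew_e)$, so that indices whose sets meet receive different vertices.

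The trail for $e$ starts with the edge $a_ex_e$ and follows $Q_e$ to $b_e$. If $b_e\ne a'_e$, it continues along $P_{b_ew_e}$ and $P_{w_ea'_e}$. It has odd length and joins $a_e$ to $a'_e$. By the choice of the vertices $w_e$, each path $P_{aw}$ with $a\in A$ and $w\in S\setminus A$ is used at most once. So these trails and the paths we kept are edge-disjoint. They form a totally odd $K_t$-immersion in $G$, a contradiction.
\end{proof}

\end{document}
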